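\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\OG}{\Omega_h^\Gamma}
\newcommand{\MAT}[1]{\mathbf{#1}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal preconditioners for unfitted Nitsche finite element methods with or without ghost penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study subspace decomposition preconditioners for Nitsche fictitious domain discretizations of the Poisson equation on simplicial meshes. Gro\ss\ and Reusken proved optimality of such a preconditioner for a method with a fixed positive ghost penalty. We show that the ghost penalty is not needed if the splitting is formed in the Bernstein basis. The bounds hold for Lipschitz domains, in any dimension and for any fixed polynomial degree. They are uniform in the mesh size, in the position of the boundary and in the ghost penalty parameter $\beta\in[0,\beta_0]$. For a piecewise linear level set geometry, diagonal scaling is optimal for the boundary subspace, even with cut-dependent Nitsche penalties. For $C^1$ boundaries and penalties of size $h^{-1}$, vertex patches suffice. In general one additional block has to be solved exactly, and counterexamples show that it cannot be replaced by local blocks. A multilevel preconditioner for the interior subspace is shown to be optimal without logarithmic factors. The splitting result extends to unstabilized Nitsche-XFEM discretizations of interface problems.
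\end{abstract}

\section{Introduction}
Unfitted finite element methods work on a background mesh that ignores the boundary of the physical domain $\Omega$. An element may then have an arbitrarily small intersection with $\Omega$, and the stiffness matrix may be arbitrarily ill-conditioned. One remedy is to add a \emph{ghost penalty} to the bilinear form \cite{Bu10,BH12,MLLR}. Another is to leave the small cuts to a \emph{preconditioner}. Both are surveyed in \cite{review}.

Most of the rigorous preconditioning theory concerns stabilized methods. Gro\ss\ and Reusken \cite{GR21} split the nodal basis into interior and boundary functions. For a fixed ghost penalty parameter $\beta>0$ and a sufficiently smooth boundary they proved that this splitting is uniformly stable and that diagonal scaling is optimal for the boundary block. In \cite{GR23} they extended this to interface problems. Recent multigrid methods for stabilized discretizations are discussed in \cite{BM26}, which also describes a two-level convergence theory for ghost penalty methods due to Wichrowski.

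Much less has been proved for $\beta=0$. Lehrenfeld and Reusken \cite{LR17} obtained an optimal preconditioner for an interface problem with \emph{linear} elements in \emph{two} dimensions. For higher order elements the basis functions on a small cut can be almost linearly dependent \cite{dP17}. Schwarz methods designed for this situation perform well in experiments \cite{dP20,Jomo}, but the survey \cite{review} notes that no eigenvalue bound has been established for them. Voet, M\"oller, Antolin and Vuik \cite{Voet} analyze diagonal scaling of Lagrange and B-spline bases for model cuts in one and two dimensions. They give counterexamples to several rules for choosing the Schwarz blocks and describe this choice as unsettled.

In this paper we prove, for simplicial elements, a stable splitting theorem that is \emph{uniform in $\beta\in[0,\beta_0]$}. It holds for Lipschitz domains, shape regular meshes, any dimension $d\geq2$ and any degree $k$. The finite element space is split into a standard space on the uncut simplices and explicitly given blocks at the boundary $\Gamma$. The size of the blocks depends on the geometry and on the Nitsche penalty $\eta$ as follows.
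\begin{center}\small
\begin{tabular}{llll}
\hline
boundary & degree & penalty & blocks\\
\hline
planar in each simplex & any & $\gamma/h$ or cut-dependent & single functions\\
Lipschitz & $k=1$ & $\gamma/h$ & single functions\\
$C^1$ & any & $\gamma/h$ & within vertex patches\\
Lipschitz & any & any $\eta\geq 1/h$ & patches and one further block\\
\hline
\end{tabular}
\end{center}
One would like local blocks to suffice in the last row, too. We show that this is false, both for Lipschitz polyhedra with $\eta=\gamma/h$ and for a disk with a cut-dependent penalty.

The key idea is the following. Write a polynomial on a simplex $T$ as a homogeneous form in the barycentric coordinates. Multiplying one of these coordinates by a number $s$ defines a projective map of $T$, which moves points along the rays through the corresponding vertex. If $T\cap\Omega$ or its complement is star-shaped with respect to this vertex, the map sends $T\cap\Omega$ into itself for an interval of values of $s$. The terms of different degree in that coordinate can then be separated by interpolation in $s$. The size of $T\cap\Omega$ does not enter.

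This is the main difference from \cite{GR21,GR23}, where the ghost penalty is used to pass to norms on whole simplices. We work with norms on $T\cap\Omega$, and for these the choice of basis matters: for $k\geq2$ the nodal splitting of \cite{GR21} degenerates as $\beta\to0$. As in \cite{GR21,GR23}, our constants depend on $k$.

Section~\ref{sec:disc} describes the discretizations. The splitting is analyzed in Section~\ref{sec:split} and the preconditioner in Section~\ref{sec:prec}. Section~\ref{sec:if} treats interface problems, and Section~\ref{sec:counter} contains the counterexamples.

\section{Nitsche fictitious domain methods}\label{sec:disc}
We consider the problem $-\Delta u=f$ in $\Omega\subset\R^d$ with Dirichlet conditions on $\Gamma=\partial\Omega$. The domain is Lipschitz with constants $L,r_0$. This means that for every $p\in\Gamma$ there are Cartesian coordinates $x=(x',x_d)$ and an $L$-Lipschitz function $G$ such that $\Omega$ coincides with $\{x_d<G(x')\}$ in the ball $B(p,r_0)$. The domain may vary with the mesh as long as $L,r_0$ do not.

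Let $\Omega^\ast\supset\Omega$ be a bounded Lipschitz polytope with $\dist(\Omega,\partial\Omega^\ast)\geq r_0$. Let $\T_h^\ast$ be a conforming shape regular triangulation of $\Omega^\ast$ into closed simplices with diameters $h_T\leq h_0$. Here $h_0$ is sufficiently small, depending on $L$, $r_0$ and shape regularity. The \emph{active} and the \emph{cut} simplices are
\[
\T_h:=\{T\in\T_h^\ast \mid T\cap\Omega\neq\emptyset\},\qquad
\T_h^\Gamma:=\{T\in\T_h\mid T\cap\Gamma\neq\emptyset\},
\]
and their unions are denoted by $\Omega_h$ and $\OG$. We put $\Gamma_T:=T\cap\Gamma$, where a part of $\Gamma$ that lies in a face is assigned only to the simplex on the side of $\Omega$. The finite element space is
\[
V_h:=\{v\in C(\Omega_h)\mid v_{|T}\in\Pol_k\ \text{for all } T\in\T_h\}.
\]
Let $\F_g$ be the set of faces of cut simplices that are shared by two active simplices, and define the ghost penalty form
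\[
g_h(u,v):=\sum_{\ell=1}^k\sum_{F\in\F_g}h_F^{2\ell-1}(\jump{\partial_n^\ell u},\jump{\partial_n^\ell v})_F .
\]
We consider the bilinear forms
\begin{equation}\label{ah}
a_h(u,v):=(\nabla u,\nabla v)_\Omega-(Ru,v)_\Gamma-(u,Rv)_\Gamma+(\eta u,v)_\Gamma+\beta g_h(u,v).
\end{equation}
Here $0\leq\beta\leq\beta_0$, the penalty $\eta$ equals a constant $\eta_T\geq h_T^{-1}$ on $\Gamma_T$, and $R$ is a discrete normal derivative. We assume the usual stability condition
\begin{equation}\label{stab}
\|\eta^{-1/2}Rv\|_\Gamma^2\leq\tfrac14\big(\|\nabla v\|_\Omega^2+\beta g_h(v,v)\big)\quad\text{for all } v\in V_h.
\end{equation}
By Young's inequality it implies
\begin{equation}\label{ab}
\tfrac12\|v\|_b^2\leq a_h(v,v)\leq\tfrac32\|v\|_b^2,\quad
\|v\|_b^2:=\|\nabla v\|_\Omega^2+\|\eta^{1/2}v\|_\Gamma^2+\beta g_h(v,v).
\end{equation}
This equivalence is the only property of $a_h$ that we use. Note that the gradient is integrated over $\Omega$ only. We write $\|v\|_a^2:=a_h(v,v)$.

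We call a simplex \emph{large} if $|T\cap\Omega|\geq\theta|T|$. The threshold $\theta\in(0,\frac12]$ is fixed and small enough for Lemmas~\ref{lem:ghost} and~\ref{lem:flat} below. By the Remez inequality \cite{BG73},
\begin{equation}\label{remez}
\|p\|_T\leq C(\theta,k,d)\|p\|_{T\cap\Omega}\quad\text{for all } p\in\Pol_k \text{ and all large } T.
\end{equation}

\begin{remark}\rm
The following known methods satisfy \eqref{stab}, where $\gamma$ is a sufficiently large constant.
\begin{itemize}
\item[(N1)] $R=\partial_n$, $\eta_T=\gamma/h_T$ and a fixed $\beta>0$ \cite{BH12,MLLR}. This is the method treated in \cite{GR21}.
\item[(N2)] $R=\partial_n$, any $\beta\geq0$, and $\eta_T=h_T^{-1}+4\Lambda_T$, where $\Lambda_T$ is the maximum of $\|\partial_np\|_{\Gamma_T}^2/\|\nabla p\|_{T\cap\Omega}^2$ over nonconstant $p\in\Pol_k$, cf.\ \cite{dPLM}. In this case $h_T\eta_T$ is unbounded.
\item[(N3)] Any $\beta\geq0$, $\eta_T=\gamma/h_T$, and $Rv$ on $\Gamma_T$ is the normal derivative of the polynomial $v_{|T'}$, where $T'$ is a large simplex that intersects $T$, cf.\ \cite{BPV}.
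\end{itemize}
For $\beta=0$, neither (N2) nor (N3) controls $v$ outside $\Omega$.
\end{remark}

The constants in $\lesssim$ and $\sim$ depend only on $d$, $k$, $L$, $r_0$, $\Omega^\ast$, $\beta_0$, $\theta$, shape regularity and a number $M$ fixed in Section~\ref{sec:split}. They do \emph{not} depend on the mesh size, the position of $\Gamma$, $\beta$ or $\eta$. We regard $h$ as the function with value $h_T$ on $T$ and put
\[
\tn{v}_D^2:=\|h^{-1}v\|_D^2+\|\nabla v\|_D^2 .
\]
Let $\omega_T$ be the union of the simplices of $\T_h^\ast$ that intersect $T$. For $T\in\T_h$ their number is bounded, their diameters are $\sim h_T$, and $\omega_T$ contains the $\rho h_T$-neighborhood of $T$ with a uniform $\rho>0$. Consequently,
\begin{equation}\label{hlip}
h(x)\lesssim h(y)+|x-y|\quad\text{for all } x,y\in\overline\Omega .
\end{equation}
The strip $S$ is the union of all $\omega_{T'}$ with $T'\subset\omega_T$ and $T\cap\Gamma\neq\emptyset$. On $S$ we have $\dist(x,\Gamma)\lesssim h(x)$.

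We need two properties of the ghost penalty. Inverse inequalities give
\begin{equation}\label{gup}
g_h(v,v)\lesssim\|\nabla v\|_{\Omega_h}^2\lesssim\|h^{-1}v\|_{\Omega_h}^2\quad\text{for all } v\in V_h.
\end{equation}
If $T_1,T_2\in\T_h$ share the face $F$, then \cite[Lemma 5.1]{MLLR}
\begin{equation}\label{gstep}
\|v\|_{T_1}^2\lesssim\|v\|_{T_2}^2+\sum_{\ell=1}^kh_F^{2\ell+1}\|\jump{\partial_n^\ell v}\|_F^2\quad\text{for all } v\in V_h .
\end{equation}

\section{Stable subspace splitting}\label{sec:split}
Let $\lambda_z$ be the piecewise linear hat function of the vertex $z$. Let $\I$ be the set of multi-indices $\alpha=(\alpha_z)_z$ with $\sum_z\alpha_z=k$ for which the vertices with $\alpha_z>0$ span a subsimplex $\sigma(\alpha)$ of an active simplex. The functions
\[
\phi_\alpha:=\prod_z\lambda_z^{\alpha_z},\qquad\alpha\in\I,
\]
form the (unnormalized) \emph{Bernstein basis} of $V_h$. Those that do not vanish on $T$ have indices in $\I(T):=\{\alpha\mid\sigma(\alpha)\subset T\}$. For $v=\sum_\alpha c_\alpha\phi_\alpha$, scaling gives
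\begin{equation}\label{full}
\|v\|_T^2\sim h_T^d\sum_{\alpha\in\I(T)}c_\alpha^2 .
\end{equation}
With $\I^\Gamma:=\bigcup_{T\in\T_h^\Gamma}\I(T)$ we define the splitting
\begin{equation}\label{split}
\begin{split}
V_h&=V_h^0\oplus V_h^\Gamma,\qquad V_h^\Gamma:={\rm span}\{\phi_\alpha\mid\alpha\in\I^\Gamma\},\\
V_h^0&:={\rm span}\{\phi_\alpha\mid\alpha\notin\I^\Gamma\}=\{v\in V_h\mid v=0\text{ on }\OG\}.
\end{split}
\end{equation}

We begin with estimates on a single simplex. A vertex $z$ of $T$ is called a \emph{center} for a set $D\subset T$ if $D$ or $T\setminus D$ is star-shaped with respect to $z$.

\begin{lemma}\label{lem:key}
Let $D\subset T$ be measurable and let $Y$ be a set of centers for $D$. For $p=\sum_{\alpha\in\I(T)}c_\alpha\phi_\alpha$ and $\mu\in\mathbb N_0^Y$ define $p_\mu:=\sum_{\alpha_{|Y}=\mu}c_\alpha\phi_\alpha$. Then, with constants independent of $D$,
\[
\|p_\mu\|_D\lesssim\|p\|_D,\qquad\tn{p_\mu}_D\lesssim\tn{p}_D .
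\]
\end{lemma}
\begin{proof}
The map $p\mapsto p_\mu$ is the composition of the corresponding maps for the single vertices of $Y$. Hence we may take $Y=\{z\}$, so that $p=\sum_{j=0}^kp_j$. For $s\in[\frac12,2]$ and $x\in T$ define
\[
m_s(x):=1+(s-1)\lambda_z(x)\in[\tfrac12,2],\qquad\Phi_s(x):=z+\frac{x-z}{m_s(x)} .
\]
The barycentric coordinates of $\Phi_s(x)$ are $s\lambda_z(x)/m_s(x)$ and $\lambda_y(x)/m_s(x)$, $y\neq z$. Thus $\Phi_s$ is a bijection of $T$ with inverse $\Phi_{1/s}$, and
\begin{equation}\label{dil}
m_s^k\,(p\circ\Phi_s)=\sum_{j=0}^ks^jp_j .
\end{equation}
Since $|\nabla m_s|\lesssim h_T^{-1}$, the derivatives of $\Phi_s$ and of its inverse are uniformly bounded.

For $s\geq1$ the point $\Phi_s(x)$ lies on the segment from $z$ to $x$. If $D$ is star-shaped, it follows that $\Phi_s(D)\subset D$ for $s\in[1,2]$. If $T\setminus D$ is star-shaped and $s\in[\frac12,1]$, then $\Phi_s^{-1}$ maps $T\setminus D$ into itself, and again $\Phi_s(D)\subset D$. For $s$ in the respective interval, the product and chain rules and a change of variables yield
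\[
\|m_s^k(p\circ\Phi_s)\|_D\lesssim\|p\|_{\Phi_s(D)}\leq\|p\|_D,\qquad
\tn{m_s^k(p\circ\Phi_s)}_D\lesssim\tn{p}_D .
\]
Take $k+1$ equidistant values of $s$ in this interval. Inverting the Vandermonde matrix in \eqref{dil} expresses each $p_j$ as a fixed linear combination of the corresponding functions $m_s^k(p\circ\Phi_s)$.
\end{proof}

A cut simplex is called \emph{planar} if $T\cap\Omega=T\cap\{\psi<0\}$ for an affine function $\psi$ with $|\nabla\psi|=1$. Its \emph{thickness} is $t_T:=-\min_T\psi\in(0,h_T]$. If $\Omega$ is the set where a continuous piecewise linear level set function is negative, all cut simplices are planar. For planar $T$ both $T\cap\Omega$ and $T\setminus\Omega$ are convex, so \emph{every} vertex is a center and Lemma~\ref{lem:key} separates the individual Bernstein functions. The next lemma gives the corresponding result on $\Gamma_T$, which is needed for unbounded penalties.

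\begin{lemma}\label{lem:planar}
For planar $T$ and $p=\sum_{\alpha\in\I(T)}c_\alpha\phi_\alpha$ we have
\begin{align}
\|p\|_{\Gamma_T}^2&\lesssim t_T^{-1}\|p\|_{T\cap\Omega}^2,\label{pl1}\\
\|c_\alpha\phi_\alpha\|_{\Gamma_T}^2&\lesssim\|p\|_{\Gamma_T}^2+t_T\tn{p}_{T\cap\Omega}^2\quad\text{for all }\alpha\in\I(T).\label{pl2}
\end{align}
\end{lemma}
\begin{proof}
Write $D=T\cap\Omega$ and $t=t_T$. Up to a null set, $\Gamma_T=T\cap\{\psi=0\}$. Let $y$ and $z$ be vertices at which $\psi$ is minimal and maximal, respectively. The cone with apex $y$ and base $\Gamma_T$ has height $t$ and lies in $\overline D$. Norm equivalence for polynomials on $[0,1]$ gives
\[
\|p\|_D^2\geq t\int_{\Gamma_T}\int_0^1p(y+s(x-y))^2s^{d-1}\,ds\,dS(x)\gtrsim t\|p\|_{\Gamma_T}^2,
\]
which is \eqref{pl1}.

By shape regularity, $t+\psi(z)\sim h_T$. If $t\geq\psi(z)$, then $t\sim h_T$, and \eqref{pl2} follows from \eqref{pl1}, applied to $c_\alpha\phi_\alpha$, and Lemma~\ref{lem:key}. Now let $t<\psi(z)$. From $\psi\geq\lambda_z\psi(z)-(1-\lambda_z)t$ we get
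\begin{equation}\label{lamz}
\lambda_z\leq\frac{t}{t+\psi(z)}\leq\min\Big\{\frac12,\frac{Ct}{h_T}\Big\}\quad\text{on }\overline D .
\end{equation}

First take $\alpha$ with $\alpha_z\geq1$. With the unit multi-indices $e_z,e_y$ we have
\[
(z-y)\cdot\nabla\phi_\alpha=\alpha_z\phi_{\alpha-e_z}-\alpha_y\phi_{\alpha-e_y},
\]
where the last term is absent if $\alpha_y=0$. Lemma~\ref{lem:key} for the degree $k-1$ therefore yields $\|\phi_{\alpha-e_z}\|_D\lesssim h_T\|\nabla\phi_\alpha\|_D$. Using \eqref{pl1}, \eqref{lamz}, this bound and Lemma~\ref{lem:key} once more, we obtain
\[
\|c_\alpha\phi_\alpha\|_{\Gamma_T}^2\lesssim t^{-1}\|c_\alpha\phi_\alpha\|_D^2\lesssim t\,h_T^{-2}\|c_\alpha\phi_{\alpha-e_z}\|_D^2\lesssim t\|c_\alpha\nabla\phi_\alpha\|_D^2\lesssim t\tn{p}_D^2 .
\]
In particular, $q:=\sum_{\alpha_z=0}c_\alpha\phi_\alpha$ satisfies $\|q\|_{\Gamma_T}^2\lesssim\|p\|_{\Gamma_T}^2+t\tn{p}_D^2$.

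It remains to separate the terms of $q$. Let $F$ be the face opposite to $z$. The central projection $\pi(x):=z+(x-z)/(1-\lambda_z(x))$ maps $\Gamma_T$ bijectively onto $D':=F\cap\{\psi\leq0\}$. Comparing volumes of cones with apex $z$ shows that $dS(x)=\nu\,(1-\lambda_z(x))^d\,dS(\pi(x))$, with the constant $\nu=\dist(z,{\rm aff}\,F)/\psi(z)$. Every $w\in{\rm span}\{\phi_\alpha\mid\alpha_z=0\}$ satisfies $w=(1-\lambda_z)^k\,w\circ\pi$. By \eqref{lamz} it follows that $\|w\|_{\Gamma_T}^2\sim\nu\|w\|_{D'}^2$. All vertices of $F$ are centers for $D'$. Thus Lemma~\ref{lem:key}, applied in the simplex $F$, gives for $\alpha_z=0$
\[
\|c_\alpha\phi_\alpha\|_{\Gamma_T}^2\sim\nu\|c_\alpha\phi_\alpha\|_{D'}^2\lesssim\nu\|q\|_{D'}^2\sim\|q\|_{\Gamma_T}^2 .
\]
This proves \eqref{pl2}.
\end{proof}

The next two lemmas replace the strip estimate for finite element functions in \cite{GR21}. The first one is a mesh-weighted form of the classical trace and Hardy inequalities and involves only the physical domain.

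\begin{lemma}\label{lem:strip}
For all $v\in H^1(\Omega)$,
\begin{align}
\|h^{-1/2}v\|_\Gamma&\lesssim\tn{v}_\Omega,\label{trace}\\
\tn{v}_{S\cap\Omega}&\lesssim\|\nabla v\|_\Omega+\|h^{-1/2}v\|_\Gamma .\label{hardy}
\end{align}
\end{lemma}
\begin{proof}
Since $h_0$ is small, $S\cap\overline\Omega$ is covered by a bounded number of charts of the form $\{p-se_d\mid p\in\Gamma',\ 0\leq s<r\}$. Here $\Gamma'\subset\Gamma$ is a piece of a Lipschitz graph, $r\sim r_0$ and $s\sim\dist(p-se_d,\Gamma)$. In a chart we have $dx\sim dS(p)\,ds$. Put $w(s):=v(p-se_d)$.

For $s\leq\rho h(p)$ we have $h(p-se_d)\sim h(p)$. Integrating the inequality
\[
h(p)^{-1}w(0)^2\lesssim\int_0^{\rho h(p)}h(p)^{-2}w^2+(w')^2\,ds
\]
over $p$ gives \eqref{trace}. If $x=p-se_d\in S$, then $s\lesssim h(x)$, and \eqref{hlip} yields $h(p)+s\lesssim h(x)$. Hence
\[
\frac{v(x)^2}{h(x)^2}\lesssim\frac{w(0)^2}{(h(p)+s)^2}+\frac{(w(s)-w(0))^2}{s^2}.
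\]
By Hardy's inequality the integral of the right-hand side over $(0,r)$ is at most $h(p)^{-1}w(0)^2+4\int_0^r(w')^2ds$. Integration over $p$ proves \eqref{hardy}.
\end{proof}

\begin{lemma}\label{lem:ghost}
If $\theta$ is small enough, every cut simplex intersects a large one, and
\[
\|h^{-1}v\|_{\OG}^2\lesssim\|h^{-1}v\|_{S\cap\Omega}^2+g_h(v,v)\quad\text{for all } v\in V_h .
\]
\end{lemma}
\begin{proof}
Take $T\in\T_h^\Gamma$ and $x\in{\rm int}(T)\cap\Omega$. By the Lipschitz property, $\Omega\cap\omega_T$ contains an open cone with apex $x$, radius $\rho h_T$ and an aperture that depends only on $L$. Together with a small ball around $x$ it forms a connected open set $U\subset\Omega\cap\omega_T$ with $|U|\gtrsim h_T^d$. The simplices that meet $U$ are active and their number is bounded. For small $\theta$ one of them is therefore large.

Join $x$ to this simplex by a path in $U$ that avoids the subsimplices of codimension two, and stop at the first large simplex. Uncut active simplices are large, so all faces crossed belong to $\F_g$. Now apply \eqref{gstep} along this chain, with repetitions removed, and \eqref{remez} at its end. Summation over $T$ gives the result, because the sets $\omega_T$ have finite overlap.
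\end{proof}

We now define the blocks. Fix $M\geq1$. A cut simplex is \emph{regular} if $\eta_T\leq M/h_T$, or if it is planar and $\eta_T\leq M/t_T$. For a suitable uniform $M$, all cut simplices are regular for (N1) and (N3). By \eqref{pl1}, all planar ones are regular for (N2). Let $Z$ be the set of vertices $z$ that are a center for $T\cap\Omega$ in every active simplex $T\ni z$. We partition $\I^\Gamma$ as follows.
\begin{itemize}
\item[(B1)] Indices with $\alpha_{|Z}\neq0$ are in the same block if their restrictions to $Z$ agree.
\item[(B2)] An index with $\alpha_{|Z}=0$ is a block by itself if $\sigma(\alpha)$ is contained in a large simplex, or if $k=1$.
\item[(B3)] The remaining indices form one block.
\end{itemize}
Finally, we merge the block (B3) with all blocks that contain an index of a nonregular cut simplex. The result, which may be empty, is the \emph{singular block} $\I^s$. Every other block is contained in a vertex patch $\{\alpha\mid\alpha_z>0\}$ and hence has bounded size.

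For $v=\sum_\alpha c_\alpha\phi_\alpha$ and a block $B$ we write $v_B:=\sum_{\alpha\in B}c_\alpha\phi_\alpha$. Then $v=v^0+v^\Gamma$ with $v^0\in V_h^0$ and $v^\Gamma=\sum_Bv_B\in V_h^\Gamma$. Our main result is the following.

\begin{theorem}\label{thm:main}
For all $v\in V_h$,
\begin{equation}\label{main}
\|v\|_a^2\sim\|v^0\|_a^2+\|v^\Gamma\|_a^2\sim\|\nabla v^0\|_\Omega^2+\sum_B\|v_B\|_a^2 .
\end{equation}
The constants are independent of the mesh size, of the position of $\Gamma$, of $\eta$ and of $\beta\in[0,\beta_0]$.
\end{theorem}
\begin{proof}
By \eqref{ab} we may use $\|\cdot\|_b$. On each simplex at most $\dim\Pol_k$ of the functions $v_B$ are nonzero. Hence $\|v^\Gamma\|_b^2\lesssim\sum_B\|v_B\|_b^2$. Since $v^0$ vanishes on $\OG$, \eqref{gup} gives $\|v^0\|_b\sim\|\nabla v^0\|_\Omega$. In view of the triangle inequality it thus suffices to prove
\begin{equation}\label{goal}
\sum_B\|v_B\|_b^2\lesssim\|v\|_b^2 .
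\end{equation}
Note that $\tn{v}_{S\cap\Omega}\lesssim\|v\|_b$, by \eqref{hardy} and $\eta_T\geq h_T^{-1}$.

\emph{Volume terms.} We claim that
\begin{equation}\label{vol}
\sum_B\tn{v_B}_\Omega^2\lesssim\tn{v}_{S\cap\Omega}^2 .
\end{equation}
Merging blocks increases the left-hand side at most by the factor $\dim\Pol_k$, so we consider the partition (B1)--(B3). All $v_B$ are supported in $S$. On an uncut simplex, $\tn{v_B}_T\lesssim\tn{v}_T$ follows from \eqref{full} and an inverse inequality. Let $T$ be cut and $D:=T\cap\Omega$.

If $k=1$, then $|c_\alpha|\leq|v(x)|+h_T|\nabla v_{|T}|$ for all $\alpha\in\I(T)$ and $x\in D$. Integration over $D$ gives $\tn{c_\alpha\phi_\alpha}_D^2\lesssim h_T^{-2}|D|c_\alpha^2\lesssim\tn{v}_D^2$, which proves \eqref{vol} in this case.

For $k\geq2$ we use Lemma~\ref{lem:key} with $Y=Z\cap T$. It yields $\tn{v_B}_D\lesssim\tn{v}_D$ for the blocks (B1). With $\mu=0$ it yields the same bound for the sum of the components from (B2) and (B3). If $\{\alpha\}$ is a block (B2) and $T'\supset\sigma(\alpha)$ is large, then \eqref{full} and \eqref{remez} give
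\[
\tn{c_\alpha\phi_\alpha}_D^2\lesssim h_T^{d-2}c_\alpha^2\lesssim\|h^{-1}v\|_{T'\cap\Omega}^2\leq\tn{v}_{\omega_T\cap\Omega}^2 .
\]
By subtraction, the component from (B3) satisfies $\tn{v_B}_D\lesssim\tn{v}_{\omega_T\cap\Omega}$, too. Summation over $T$ proves \eqref{vol}.

\emph{Boundary terms.} By \eqref{trace} and \eqref{vol}, the simplices with $\eta_T\leq M/h_T$ contribute at most
\[
M\sum_B\|h^{-1/2}v_B\|_\Gamma^2\lesssim\sum_B\tn{v_B}_\Omega^2\lesssim\|v\|_b^2 .
\]
The other regular simplices are planar with $\eta_Tt_T\leq M$, and \eqref{pl2} yields
\[
\sum_B\eta_T\|v_B\|_{\Gamma_T}^2\lesssim\eta_T\|v\|_{\Gamma_T}^2+\tn{v}_{T\cap\Omega}^2 .
\]
For a nonregular $T$ this inequality is trivial, because $\I(T)\subset\I^s$. Summing over $T$ we obtain $\sum_B\|\eta^{1/2}v_B\|_\Gamma^2\lesssim\|v\|_b^2$.

\emph{Ghost penalty terms.} From \eqref{gup}, \eqref{full} and Lemma~\ref{lem:ghost} we get
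\begin{align*}
\beta\sum_Bg_h(v_B,v_B)&\lesssim\beta\sum_{T\in\T_h^\Gamma}h_T^{d-2}\sum_{\alpha\in\I(T)}c_\alpha^2\lesssim\beta\|h^{-1}v\|_{\OG}^2\\
&\lesssim\beta_0\tn{v}_{S\cap\Omega}^2+\beta g_h(v,v)\lesssim\|v\|_b^2 .
\end{align*}
The three estimates together give \eqref{goal}.
\end{proof}

It remains to determine when the singular block is empty. The next lemma shows that (B3) contains no indices where $\Gamma$ is almost flat.

\begin{lemma}\label{lem:flat}
There is $\delta>0$, depending only on $d$ and shape regularity, such that the following holds for small $\theta$. Let $T\in\T_h^\Gamma$, and suppose that in suitable Cartesian coordinates $\Omega\cap\omega_T=\{x\in\omega_T\mid x_d<G(x')\}$ with a $\delta$-Lipschitz function $G$. If $\alpha\in\I(T)$ and $\alpha_{|Z}=0$, then $\sigma(\alpha)$ is contained in a large simplex.
\end{lemma}
\begin{proof}
Put $\varphi(x):=x_d-G(x')$ and $H:=\max_{T'\subset\omega_T}h_{T'}\sim h_T$. Let $z$ be a vertex of $T$ with $\varphi(z)\geq2\delta H$, and let $T'\ni z$. For $x\in T'\cap\Omega$ we have
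\[
(x-z)_d=\varphi(x)-\varphi(z)+G(x')-G(z')\leq-\delta H\leq-\delta|x'-z'| .
\]
Hence $\varphi$ is nonincreasing in the direction $x-z$, and beyond $x$ the ray from $z$ stays in $\{\varphi<0\}$. This means that $T'\setminus\Omega$ is star-shaped with respect to $z$. If $\varphi(z)\leq-2\delta H$, the same argument with reversed signs shows that $T'\cap\Omega$ is star-shaped. In both cases $z\in Z$.

Thus $|\varphi|<2\delta H$ at all vertices of $\sigma(\alpha)$, and $\varphi(b)\leq3\delta H$ at its barycenter $b$. The hat functions of these vertices are at least $1/(d+1)$ at $b$. They are therefore positive on a ball $B(b,r)$ with $r\sim h_T$, and this ball is covered by the simplices that contain $\sigma(\alpha)$. Choose $\delta\leq1$ such that $3\delta H\leq r/4$. Then $\varphi<0$ on $B(b-\frac r2e_d,\frac r8)$. So one of these simplices meets $\Omega$ in a set of measure $\gtrsim h_T^d$.
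\end{proof}

\begin{corollary}\label{cor:local}
In each of the following cases $\I^s=\emptyset$:
\begin{itemize}
\item[(a)] all cut simplices are planar and $\eta_T\leq M/t_T$;
\item[(b)] $k=1$ and $\eta_T\leq M/h_T$;
\item[(c)] $\Gamma$ is $C^1$, $\eta_T\leq M/h_T$, and $h_0$ is small enough, depending also on the modulus of continuity of the normal.
\end{itemize}
In the cases {\rm (a)} and {\rm (b)} every block consists of a single index.
\end{corollary}
\begin{proof}
In each case all cut simplices are regular. In case (a) every vertex belongs to $Z$. Case (b) follows from the definition of the blocks. In case (c), Lemma~\ref{lem:flat} applies to every cut simplex.
\end{proof}

\begin{remark}\rm
By \eqref{main}, the splitting stays stable if any collection of blocks is moved from $V_h^\Gamma$ to $V_h^0$. For $k=1$ the Bernstein basis is the nodal basis, so in case (b) the splitting of \cite{GR21} itself is stable in the norm $\|\cdot\|_b$ for $\beta=0$. The experiments with $k=1$ and $\beta=0$ reported in \cite{GR21} show erratic condition numbers. There is no contradiction, since they use $R=\partial_n$ with $\eta=\gamma/h$, for which \eqref{ab} fails on small cuts.
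\end{remark}

\section{An optimal preconditioner}\label{sec:prec}
Let $\MAT A$ be the matrix of $a_h$ in the Bernstein basis. Its principal submatrices for $\I\setminus\I^\Gamma$ and for a block $B$ are denoted by $\MAT A_0$ and $\MAT A_B$. Given a symmetric positive definite preconditioner $\MAT B_0$ for $\MAT A_0$, we define
\begin{equation}\label{prec}
\MAT P:={\rm blockdiag}\big(\MAT B_0,(\MAT A_B)_B\big).
\end{equation}

\begin{theorem}\label{thm:prec}
If $\gamma_0\MAT B_0\leq\MAT A_0\leq\rho_0\MAT B_0$ with $\gamma_0>0$, then, uniformly in $\beta\in[0,\beta_0]$,
\[
\kappa(\MAT P^{-1}\MAT A)\lesssim\frac{\max\{1,\rho_0\}}{\min\{1,\gamma_0\}} .
\]
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} states that $\MAT A\sim{\rm blockdiag}(\MAT A_0,(\MAT A_B)_B)$. The latter matrix lies between $\min\{1,\gamma_0\}\MAT P$ and $\max\{1,\rho_0\}\MAT P$.
\end{proof}

\begin{remark}\rm
If $\I^s=\emptyset$, an implementation does not need the set $Z$. Let $V_z:={\rm span}\{\phi_\alpha\mid\alpha_z>0\}$ be the usual vertex patch space. It is also spanned by the nodal basis functions of the nodes at which $\lambda_z>0$. Assign every block to a patch that contains it. Then \eqref{main} and finite overlap show that the decomposition $V_h=V_h^0+\sum_zV_z$, with $z$ running over the vertices of cut simplices, is uniformly stable. Hence the bound in Theorem~\ref{thm:prec} also holds for the overlapping additive Schwarz method with these patches, which can be set up in the nodal basis.
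\end{remark}

We turn to $\MAT B_0$. Assume that $\T_h^\ast$ results from $J$ uniform refinements of a fixed triangulation of $\Omega^\ast$, so that the mesh size on level $j$ is $\sim2^{-j}$. Following Kornhuber and Yserentant \cite{KY94}, let $\Psi_j$ be the set of hat functions on level $j$ whose support lies in $\Omega$. Put $\Psi_{J+1}:=\{\phi_\alpha\mid\alpha\notin\I^\Gamma\}$. All these functions belong to $V_h^0$. With $\mathbf c_\psi$ the coefficient vector of $\psi$, the BPX preconditioner is
\begin{equation}\label{bpx}
\MAT B_0^{-1}:=\sum_{j=0}^{J+1}\sum_{\psi\in\Psi_j}\frac{\mathbf c_\psi\mathbf c_\psi^T}{\|\nabla\psi\|_\Omega^2}.
\end{equation}
The bound in \cite{KY94} grows with $J$. It is indicated there and in \cite{GR21} that this growth can be removed by techniques from \cite{Os94}. We include a short proof that is uniform in the cut.

\begin{lemma}\label{lem:bpx}
The preconditioner \eqref{bpx} satisfies $\MAT B_0\sim\MAT A_0$.
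\end{lemma}
\begin{proof}
We extend $v\in V_h^0$ by zero and take all norms over $\Omega^\ast$. The quadratic form of $\MAT A_0$ is $\sim\|\nabla v\|^2$. By the additive Schwarz lemma and the $L^2$ stability of each set $\Psi_j$, the quadratic form of $\MAT B_0$ is equivalent to
\[
E(v):=\min\Big\{\sum_{j=0}^{J+1}4^j\|v_j\|^2\ \Big|\ v=\sum_{j=0}^{J+1}v_j,\ v_j\in{\rm span}\,\Psi_j\Big\}.
\]
Let $X_j\subset H_0^1(\Omega^\ast)$ be the piecewise linear space on level $j$ and $Q_j$ the $L^2$ projection onto it. We use the classical estimates \cite{Os94,BY93}
\begin{equation}\label{classic}
\Big\|\nabla\sum_jw_j\Big\|^2\lesssim\sum_j4^j\|w_j\|^2,\qquad\sum_j4^j\|w-Q_jw\|^2\lesssim\|\nabla w\|^2,
\end{equation}
valid for $w_j\in X_j$ and $w\in H_0^1(\Omega^\ast)$. The first one and an inverse inequality for $v_{J+1}$ give $\|\nabla v\|^2\lesssim E(v)$.

For the converse, let $\Pi_jv$ be obtained from the nodal expansion of $Q_jv$ by deleting the hat functions that are not in $\Psi_j$. These are supported in the set $N_j:=\{x\in\Omega^\ast\mid\dist(x,\R^d\setminus\Omega)\leq C2^{-j}\}$. Hence
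\[
\|v-\Pi_jv\|\lesssim\|v-Q_jv\|+\|Q_jv\|_{N_j}\lesssim\|v-Q_jv\|+\|v\|_{N_j}.
\]
Summation of a geometric series and Hardy's inequality in $H_0^1(\Omega)$ give
\[
\sum_j4^j\|v\|_{N_j}^2\lesssim\int_\Omega\frac{v^2}{\dist(x,\Gamma)^2}\,dx\lesssim\|\nabla v\|^2 .
\]
The Hardy constant is uniform, by the chart argument of Lemma~\ref{lem:strip} and the Friedrichs inequality on $\Omega^\ast$. With \eqref{classic} we obtain $\sum_{j=0}^J4^j\|v-\Pi_jv\|^2\lesssim\|\nabla v\|^2$. The spaces ${\rm span}\,\Psi_j$ are nested. The choice $v_0=\Pi_0v$, $v_j=(\Pi_j-\Pi_{j-1})v$ for $1\leq j\leq J$, and $v_{J+1}=v-\Pi_Jv$ is therefore admissible and shows $E(v)\lesssim\|\nabla v\|^2$.
\end{proof}

\begin{corollary}
For the preconditioner \eqref{prec}, \eqref{bpx} we have $\kappa(\MAT P^{-1}\MAT A)\lesssim1$, uniformly in $J$, in the position of $\Gamma$, in $\eta$ and in $\beta\in[0,\beta_0]$.
\end{corollary}

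\begin{remark}\rm
In the cases of Corollary~\ref{cor:local}, one application of $\MAT P^{-1}$ costs $O(N)$ operations, $N=\dim V_h$. Otherwise a sparse system for $\I^s$ has to be solved in addition. For a fixed polytope and $\eta_T\leq M/h_T$, Lemma~\ref{lem:flat} confines $\I^s$ to an $O(h)$-neighborhood of the edges and corners. In the worst case $\I^s$ fills the boundary strip. For $d=3$ and a quasi-uniform mesh the system then has, in each chart, the structure of a planar grid problem with $O(h^{-2})$ unknowns, for which nested dissection \cite{Ge73} needs $O(h^{-3})=O(N)$ arithmetic operations. Global solves on the strip have been used as smoothers in \cite{LGR}.
\end{remark}

\section{Extension to interface problems}\label{sec:if}
Let $\Omega_1:=\Omega$ and $\Omega_2:=\Omega^\ast\setminus\overline\Omega$. Let $V_{i,h}$, $g_{i,h}$ and $\|\cdot\|_{b,i}$ be the objects of Section~\ref{sec:disc} for $\Omega_i$, with $\eta=h^{-1}$ and with zero boundary values on $\partial\Omega^\ast$. Section~\ref{sec:split} uses only the Lipschitz charts of $\Gamma$ and therefore applies on both sides. For $u=(u_1,u_2)\in V_{1,h}\times V_{2,h}$ define
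\[
\|u\|_\ast^2:=\sum_{i=1}^2\big(\|\nabla u_i\|_{\Omega_i}^2+\beta g_{i,h}(u_i,u_i)\big)+\|h^{-1/2}(u_1-u_2)\|_\Gamma^2 .
\]
For fixed diffusion coefficients this is, up to uniform equivalence, the energy norm of the Nitsche-XFEM method \cite{HH02,LR17} if $\beta=0$, and of its stabilized variant \cite{GR23} if $\beta>0$.

Let $V_h^\ast\subset H_0^1(\Omega^\ast)$ be the standard space of degree $k$ on $\T_h^\ast$. For each of its Bernstein indices choose a side $i(\alpha)$ such that $\sigma(\alpha)$ lies in a simplex that is large with respect to $\Omega_{i(\alpha)}$. This is possible because $\theta\leq\frac12$. Let $u^0\in V_h^\ast$ be the function whose coefficient of $\phi_\alpha$ is that of $u_{i(\alpha)}$, and put $u_i^x:=u_i-u^0\in V_{i,h}$. If $\alpha$ occurs in $u_i^x$, then $\sigma(\alpha)$ lies both in a simplex that meets $\Omega_i$ and in one that meets the other subdomain. One of these two is a cut simplex for $\Omega_i$. Hence $u_i^x\in V_{i,h}^\Gamma$, and we denote its block components by $u_{i,B}^x$.

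\begin{theorem}\label{thm:if}
Uniformly in the mesh size, in the position of $\Gamma$ and in $\beta\in[0,\beta_0]$,
\[
\|u\|_\ast^2\sim\|\nabla u^0\|_{\Omega^\ast}^2+\sum_{i=1}^2\sum_B\|u_{i,B}^x\|_{b,i}^2\quad\text{for all } u\in V_{1,h}\times V_{2,h}.
\]
\end{theorem}
\begin{proof}
The bound $\lesssim$ follows from the triangle inequality, \eqref{gup} and finite overlap. For the converse we start from the broken Friedrichs inequality $\sum_i\|u_i\|_{\Omega_i}\lesssim\|u\|_\ast$. It follows from the divergence theorem for the fields $x\,u_i^2$ on $\Omega_i$ and the usual trace inequality. Reflection in the charts then gives an extension $\tilde u\in H_0^1(\Omega^\ast)$ of ${u_2}_{|\Omega_2}$ with $\|\nabla\tilde u\|_{\Omega^\ast}\lesssim\|u\|_\ast$. Its Scott--Zhang interpolant $w\in V_h^\ast$ satisfies $\tn{\tilde u-w}_{\Omega^\ast}\lesssim\|u\|_\ast$.

The function $u_1-\tilde u\in H^1(\Omega_1)$ has the trace $u_1-u_2$. Applying \eqref{hardy} to it, we find for $e_i:=u_i-w$ that
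\[
\tn{e_1}_{S\cap\Omega_1}+\tn{e_2}_{S\cap\Omega_2}\lesssim\|u\|_\ast .
\]
The pairs $u$ and $e=(e_1,e_2)$ differ by an element of $V_h^\ast$, hence $u_i^x=e_i-e^0$. Let $T$ be a simplex on which $u_i^x\neq0$. Then $\omega_T\subset S$. By \eqref{full}, \eqref{remez} and the choice of $i(\alpha)$,
\[
\tn{e^0}_T^2\lesssim\|h^{-1}e_1\|_{\omega_T\cap\Omega_1}^2+\|h^{-1}e_2\|_{\omega_T\cap\Omega_2}^2 .
\]
Summation gives $\tn{u_i^x}_{\Omega_i}\lesssim\|u\|_\ast$, and thus $\|\nabla u^0\|_{\Omega^\ast}\lesssim\|u\|_\ast$. From $u_i^x=u_i-u^0$ and \eqref{gup} we get $\beta g_{i,h}(u_i^x,u_i^x)\lesssim\|u\|_\ast^2$. Together with \eqref{trace} this shows $\|u_i^x\|_{b,i}\lesssim\|u\|_\ast$. It remains to apply \eqref{goal} to $u_i^x$.
\end{proof}

By Corollary~\ref{cor:local}, an optimal preconditioner for the Laplacian on $V_h^\ast$ combined with diagonal scaling of the enrichment functions is optimal if the cuts are planar or $k=1$. For $C^1$ interfaces, blocks within vertex patches suffice. This extends the result of \cite{LR17} to all dimensions and degrees.

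\section{Counterexamples}\label{sec:counter}
We show that neither the change of basis nor the restrictions in Corollary~\ref{cor:local} can simply be dropped. The \emph{stability constant} $K$ of a decomposition $V_h=W_0+\dots+W_m$ is the smallest number such that every $v$ can be written as $v=\sum_lw_l$, $w_l\in W_l$, with $\sum_l\|w_l\|_b^2\leq K\|v\|_b^2$. Up to the constants in \eqref{ab}, it is a lower bound for the condition number of the associated additive Schwarz method. In this section the mesh is fixed and the domain depends on a parameter $\varepsilon\to0$. Constants may depend on the mesh and on $m$, but not on $\varepsilon$.

\begin{example}[nodal basis]\rm
Let $d=2$, $k\geq2$, and take a uniform mesh with mesh lines $x_2=0$ and $x_2=h$. Near the vertex $z=(0,h)$ let $\Omega=\{x_2<\varepsilon\}$, and let $\eta\lesssim\varepsilon^{-1}$. For $v=\lambda_z^k$ we have $\|v\|_b^2\lesssim\varepsilon^{2k-1}+\beta$. In the triangle with apex $z$ and base on $x_2=0$, the only node on $\partial\Omega_h$ is $z$. There the boundary component of $v$ in the splitting of \cite{GR21} equals $\frac1{k!}\prod_{j=0}^{k-1}(k\lambda_z-j)$. Its gradient does not vanish on the base, so its squared norm is $\gtrsim\varepsilon$. Hence $K\gtrsim\varepsilon/(\varepsilon^{2k-1}+\beta)$. This is unbounded for $\beta=0$, and for small $\beta>0$ the worst cut gives $K\gtrsim\beta^{-(2k-2)/(2k-1)}$.
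\end{example}

\begin{example}[disk]\rm
Let $\beta=0$. Take a regular $2n$-gon with vertices $y_j$, circumscribed about the unit circle, whose sides are mesh edges. All other mesh vertices in the polygon are assumed to lie in the open unit disk. Let $T_j$ be the outer triangle on the side $[y_j,y_{j+1}]$, and assume that the apexes $z_j$ of these triangles are distinct. Let $\Omega$ be the concentric disk of radius $1+\varepsilon$. Then $T_j\cap\Omega$ is a cap of height $\varepsilon$ and width $\sim\varepsilon^{1/2}$ at the midpoint $p_j$ of that side.

(i) Let $k=2$ and $\eta=\gamma/h$. The function $v=\lambda_{z_1}(\lambda_{y_1}-\lambda_{y_2})$ has $\|v\|_b^2\lesssim\varepsilon^{5/2}$, whereas $\|\lambda_{z_1}\lambda_{y_1}\|_b^2\gtrsim\varepsilon^{3/2}$. So the blocks in Corollary~\ref{cor:local}(c) cannot be replaced by single Bernstein functions.

(ii) Let $k=1$ and use (N2). Then $\eta_{T_j}\sim\varepsilon^{-1}$, and the other $\eta_T$ are bounded. Every $w\in V_h$ satisfies $|w|+|\nabla w|\lesssim\|w\|_b$ in the polygon and $|\nabla w|\lesssim\varepsilon^{-3/4}\|w\|_b$ on $T_j$. Hence $|w-w(p_j)|\lesssim\varepsilon^{1/4}\|w\|_b$ on $\Gamma_{T_j}$. The penalty term bounds the mean of $w^2$ over $\Gamma_{T_j}$ by $C\varepsilon^{1/2}\|w\|_b^2$. It follows that
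\[
|w(y_j)+w(y_{j+1})|=2|w(p_j)|\lesssim\varepsilon^{1/4}\|w\|_b\quad\text{for all } j .
\]
If $w$ vanishes at some $y_j$, then $|w(y_1)|\lesssim\varepsilon^{1/4}\|w\|_b$. On the other hand, $v=\sum_j(-1)^j\lambda_{y_j}$ vanishes at all $p_j$ and satisfies $\|v\|_b\lesssim1=|v(y_1)|$. Thus $K\gtrsim\varepsilon^{-1/2}$ whenever each subspace vanishes at one of the $y_j$. In particular, $V_h^0$ together with local subspaces is not stable. The bound on $\eta$ in Corollary~\ref{cor:local}(b) and (c) is therefore needed.
\end{example}

Finally we show that $C^1$ cannot be weakened to Lipschitz in Corollary~\ref{cor:local}(c), however the local subspaces are chosen.

\begin{theorem}\label{thm:counter}
Let $d=3$, $k\geq2$, $\beta=0$ and $\eta=\gamma/h$. Consider the Kuhn triangulation of the cubic grid of width $1/n$, $n\geq4$. There are polyhedra $\Omega_\varepsilon$, with Lipschitz constants $L,r_0$ independent of $n$ and $\varepsilon$, such that the following holds. Let $V_h=W_0+\dots+W_m$ be any decomposition, possibly depending on $\varepsilon$. Assume that $\|w\|_{H^1(\Omega_h)}\leq C_0\|w\|_b$ on $W_0$ with $C_0$ independent of $\varepsilon$, as is the case for $W_0=V_h^0$, and that the functions in $W_1,\dots,W_m$ have supports of diameter at most $\frac12$. Then $K\gtrsim\varepsilon^{-2}$.
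\end{theorem}
\begin{proof}
We use the grid width as the unit of length. The vertices of a Kuhn tetrahedron form a chain, in the componentwise order, of vertices of a unit cube. Let
\[
\Omega_0:=\big((-n,n)^2\setminus([0,n)\times(-n,0])\big)\times(-n,2n).
\]
For $0\leq i\leq n$ put $y_{2i}:=(1,0,i)$ and $y_{2i+1}:=(0,-1,i)$. These points alternate between the two faces of $\Omega_0$ that meet in the reentrant edge. The triangles $\tau_j:=[y_{j-1},y_j,y_{j+1}]$, $1\leq j\leq2n$, are faces of the mesh. The side $[y_{j-1},y_{j+1}]$ lies in $\partial\Omega_0$, and we denote its midpoint by $p_j$.

We obtain $\Omega_\varepsilon$ by attaching to $\Omega_0$, at every $p_j$, a right pyramid of height $\varepsilon/4$ whose base is a square of side $\varepsilon$ centered at $p_j$. The outer normals of the two faces and of the pyramids form an angle of at most $\frac\pi4+\arctan\frac12<\frac\pi2$ with $(1,-1,0)$. Hence the domains are uniformly Lipschitz.

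Define
\[
v:=\Big(\sum_{i=0}^n(-1)^i\lambda_{y_{2i}}\Big)^{k-1}\Big(\sum_{i=0}^n(-1)^i\lambda_{y_{2i+1}}\Big).
\]
A tetrahedron that has vertices $y_j$ of both parities lies in $[0,1]\times[-1,0]\times\R$. Hence $v=0$ on $\Omega_0$. Both sums vanish at every $p_j$, so that $v=O(\varepsilon^k)$ and $\nabla v=O(\varepsilon^{k-1})$ on the pyramids. Thus
\begin{equation}\label{vsmall}
\|v\|_b\lesssim\varepsilon^{k+1/2},\qquad|v(x_\ast)|=2^{-k}\quad\text{at } x_\ast:=\tfrac12(y_0+y_1).
\end{equation}

Now take any $w\in V_h$ and put $\zeta:=\varepsilon^{1/2-k}\|w\|_b$. The Friedrichs inequality and norm equivalence on $\Omega_0$ give $|w(p_j)|\lesssim\|w\|_b\leq\zeta$. Let $T$ be a tetrahedron with face $\tau_j$. The set $T\cap\Omega_\varepsilon$ contains $p_j+\varepsilon U$ for a fixed nonempty open set $U$. By scaling,
\[
\sum_{\ell=1}^k\varepsilon^{2\ell+1}|D^\ell w_{|T}(p_j)|^2\lesssim\|\nabla w\|_{T\cap\Omega_\varepsilon}^2\leq\|w\|_b^2 .
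\]
All derivatives of $w_{|T}$ of order less than $k$ are therefore $O(\zeta)$ at $p_j$. So $w(x)=P_j(x-p_j)+O(\zeta)$ on $\tau_j$, with $P_j$ homogeneous of degree $k$.

Suppose that $w=O(\zeta)$ on one of the sides $[y_{j-1},y_j]$, $[y_j,y_{j+1}]$. By homogeneity, $P_j(\cdot-p_j)=O(\zeta)$ on the triangle spanned by this side and $p_j$. By norm equivalence the same holds on all of $\tau_j$, and hence $w=O(\zeta)$ on the other side. A function in $W_l$, $l\geq1$, vanishes on $[y_0,y_1]$ or on $[y_{2n},y_{2n+1}]$, since these edges are a distance $n$ apart. Induction along the triangles $\tau_j$ gives
\[
|w(x_\ast)|\lesssim\varepsilon^{1/2-k}\|w\|_b .
\]
For $w\in W_0$ this bound follows from the assumption on $W_0$. For an optimal decomposition $v=\sum_lw_l$ we conclude from \eqref{vsmall} that
\[
2^{-k}\leq\sum_{l=0}^m|w_l(x_\ast)|\lesssim\varepsilon^{1/2-k}K^{1/2}\|v\|_b\lesssim\varepsilon K^{1/2},
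\]
which is the assertion.
\end{proof}

\end{document}
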